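\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{mathptmx}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\large\bfseries}{\thesubsection}{1em}{}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Wt}{\overline{W}}
\newcommand{\pt}{\widetilde{\psi}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\fd}{f^\dagger}
\newcommand{\Pd}{P^M_{f^\dagger}}
\newcommand{\Ed}{E^M_{f^\dagger}}

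\title{A short proof of the Bernstein--von Mises theorems\\ for linear inverse problems with Gaussian priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a function from a linear measurement in Gaussian white noise, using a Gaussian prior. Giordano and Kekkonen proved a semiparametric Bernstein--von Mises theorem in this setting, and a nonparametric one for an elliptic boundary value problem. We give a short proof of both. A covariance computation shows that the distance from the posterior to its limit is controlled by the minimum of a noise-free Tikhonov functional, which we bound by inserting a trial function. No contraction rates, small ball estimates or Laplace transforms are used, and the prior need not be aligned with the singular vectors of the forward map. The argument also gives more. The semiparametric theorem holds in total variation for every centred Gaussian prior and every true parameter. The nonparametric theorem holds in the dual Sobolev spaces of all orders $\beta>2+d/2$, which is the optimal range, instead of $\beta>2+d$.
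\end{abstract}

\tableofcontents

\section{Introduction}

Many indirect measurements are modelled by the equation
\begin{equation}\label{model}
M_\e=Af+\e\W,\qquad \e>0,
\end{equation}
in which $A$ is a known linear operator, $f$ is unknown and $\W$ is Gaussian white noise. With a Gaussian prior on $f$, the posterior mean $\bar f$ is a Tikhonov regulariser, and the posterior spread is commonly reported as its error. This practice is justified from the frequentist point of view if credible sets have their nominal coverage as $\e\to0$, when the data come from a fixed $\fd$. Bernstein--von Mises (BvM) theorems provide such a guarantee. In infinite dimensions they can fail in strong norms \cite{Cox,Freedman}, but they can hold for smooth functionals and in weak norms \cite{CN13,CN14}.

For priors that are diagonal in the singular value decomposition (SVD) of $A$, these questions were studied through the explicit posterior by Knapik, van der Vaart and van Zanten \cite{KVZ}. Standard priors, such as Mat\'ern processes, are usually not of this kind. They were treated in \cite{MNP} for the X-ray transform, and then by Giordano and Kekkonen \cite{GK}, whose two main results are a semiparametric BvM theorem for general $A$ \cite[Theorem 2]{GK} and a nonparametric one for an elliptic boundary value problem \cite[Theorem 13]{GK}. The proofs follow the method of \cite{CR,CN14,N20}. The posterior is localised by small ball estimates, and its Laplace transform is expanded after a Cameron--Martin shift. The nonparametric theorem further requires chaining, Gaussian isoperimetry, a wavelet tightness argument and a separate analysis of the posterior mean. Laplace transforms remain the usual tool \cite{N23,BP,GW}; the recent alternative of Rosa \cite{Rosa} uses Stein's method, for priors of growing finite dimension, and also localises the posterior. These methods reach non-conjugate models, which ours does not.

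Our first contribution is a direct proof of the semiparametric theorem. The functionals in question have the form $\langle Af,h\rangle$, their efficient estimator is the statistic $M_\e(h)$, and
\[
\e^{-1}\big(\langle Af,h\rangle-M_\e(h)\big)=-\W(h).
\]
The theorem therefore says that the data carry asymptotically no information about the noise variable $\W(h)$. We show that conditioning on the data lowers the variance of $\W(h)$ by exactly
\[
J_\e(h)=\min_{g\in V_\Pi}\big\{\|h-Ag\|^2+\e^2\|g\|^2_{V_\Pi}\big\},
\]
where $V_\Pi$ is the reproducing kernel Hilbert space (RKHS) of the prior, and that it produces a bias of at most $\e^{-1}\sqrt{J_\e(A\fd)J_\e(h)}$. The hypothesis of \cite{GK} is that $h=Ag$ for some $g\in V_\Pi$. This gives $J_\e(h)\lesssim\e^2$ at once, and the theorem follows (Theorem \ref{thm:semi}).

Our second contribution concerns the nonparametric theorem, which we obtain by summing the same identity over an orthonormal basis of test functions (Theorem \ref{thm:nonpar}). This removes the loss of $d/2$ derivatives discussed in \cite[Remark 15]{GK}.

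The ingredients are classical; the point of this paper is that together they suffice. The closest earlier argument is that of \cite{KVZ}. Our Lemma \ref{lem:post} is the conjugate formula of \cite[Propositions 3.1 and 3.2]{KVZ} (see also \cite{Mandelbaum}), written for the noise and proved, as there, by checking that a residual is uncorrelated with the data. The asymptotic analysis in \cite{KVZ} then assumes a common eigenbasis, which we replace by the variational bound for $J_\e$. Conjugate formulae without a common eigenbasis were used for contraction rates in \cite{ALS,FS,Mathe}, and resolvent expressions for the bias and variance of linear functionals appear in \cite{BP}; see \cite{TZ} for kernel ridge regression. The quantity $J_\e$ is a squared $K$-functional, familiar from learning theory \cite{SZ}. The idea of controlling a semiparametric bias by approximating both the truth and the least favourable direction from the RKHS goes back at least to \cite{C12}.

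Section \ref{sec:general} states the general results and Section \ref{sec:bvp} those for the boundary value problem. All proofs are in Section \ref{sec:proofs}. They use no result of \cite{GK}, only the textbook facts listed in Appendices \ref{app:gauss} and \ref{app:pde}.

We write $\lesssim$ for an inequality up to a constant independent of $\e$ and of the test function, $\LC$ for the law of a random element, and $\|\cdot\|_{TV}$ for the total variation norm. Limits are taken as $\e\to0$. Statements from \cite{GK} are numbered as in its arXiv version.

\section{General posterior results}\label{sec:general}

\subsection{A semiparametric Bernstein--von Mises theorem.}
We work in the setting of \cite{GK}. Let $W_1$, $W_2$ and $\Wt$ be real separable Hilbert spaces, with $W_1$ a dense subspace of $\Wt$. Let $A:W_1\to W_2$ be a bounded linear operator, with adjoint $A^*:W_2\to W_1$, which extends to a bounded operator $A:\Wt\to W_2$. The noise is the centred Gaussian process $(\W(h):h\in W_2)$ with covariance $\langle h,h'\rangle_{W_2}$. Observing \eqref{model} means observing the process
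\[
M_\e(h)=\langle Af,h\rangle_{W_2}+\e\W(h),\qquad h\in W_2.
\]
For fixed $f\in\Wt$, its law is denoted by $P^M_f$ and the corresponding expectation by $E^M_f$.

The prior $\Pi$ is a centred Gaussian Borel probability measure on $\Wt$, with RKHS $V_\Pi$. We write $\Pi(\cdot\,|M_\e)$ for the posterior, $\bar f$ for its mean, and $\LC(\,\cdot\,|M_\e)$ for laws under the posterior.

If $\psi=A^*h$ with $h\in W_2$, then
\begin{equation}\label{functional}
\langle f,\psi\rangle_{W_1}=\langle Af,h\rangle_{W_2}
\end{equation}
for $f\in W_1$. The right hand side is continuous on $\Wt$, so it is the unique continuous extension of the left hand side. We keep the notation $\langle f,\psi\rangle_{W_1}$ for all $f\in\Wt$.

\begin{theorem}\label{thm:semi}
Let $\Pi$ be any centred Gaussian prior on $\Wt$, and let $M_\e$ be generated by \eqref{model} with any $f=\fd\in\Wt$. Suppose that $\psi=-A^*A\pt$ for some $\pt\in V_\Pi$, and set
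\[
\widehat\Psi=\langle\fd,\psi\rangle_{W_1}-\e\W(A\pt),\qquad \sigma^2=\|A\pt\|^2_{W_2}.
\]
Then, in $\Pd$-probability,
\begin{align}
\big\|\LC\big(\e^{-1}(\langle f,\psi\rangle_{W_1}-\widehat\Psi)\,\big|\,M_\e\big)-\NC(0,\sigma^2)\big\|_{TV}&\to0,\label{c1}\\
\big\|\LC\big(\e^{-1}\langle f-\bar f,\psi\rangle_{W_1}\,\big|\,M_\e\big)-\NC(0,\sigma^2)\big\|_{TV}&\to0.\label{c2}
\end{align}
Moreover,
\begin{equation}\label{c3}
\e^{-2}\,\Ed\big(\langle\bar f,\psi\rangle_{W_1}-\widehat\Psi\big)^2\to0.
\end{equation}
\end{theorem}

This contains Theorem 2 and Corollary 3 of \cite{GK}, which give weak convergence when $A$ is injective and $(\Pi,\fd)$ satisfies a concentration function condition \cite[Condition 1]{GK}. Neither assumption is needed here. In particular, the pseudo-differential and heat equation examples of \cite[Section 3]{GK} require no estimate of the concentration function.

\subsection{Efficiency and credible intervals.}
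Since $\e^{-1}(\widehat\Psi-\langle\fd,\psi\rangle_{W_1})\sim\NC(0,\sigma^2)$, it follows from \eqref{c3} that $\e^{-1}\langle\bar f-\fd,\psi\rangle_{W_1}$ converges to $\NC(0,\sigma^2)$ in distribution, together with its second moment. The variance $\sigma^2$ is the information bound for this functional \cite[Appendix A]{GK}. Credible intervals are then confidence intervals, as in \cite[Corollary 5]{GK}.

\begin{corollary}\label{cor:int}
In the setting of Theorem \ref{thm:semi}, let $\sigma>0$ and $\gamma\in(0,1)$. Let $\rho_\e$ be the smallest number with $\Pi(|\langle f-\bar f,\psi\rangle_{W_1}|\le\rho_\e\,|M_\e)\ge1-\gamma$. Then
\[
\Pd\big(|\langle\fd-\bar f,\psi\rangle_{W_1}|\le\rho_\e\big)\to1-\gamma,
\]
and $\rho_\e/\e$ converges to the $(1-\gamma)$-quantile of $|Z|$, where $Z\sim\NC(0,\sigma^2)$.
\end{corollary}

\section{Bernstein--von Mises theorems for an elliptic boundary value problem}\label{sec:bvp}

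Let $\OC\subset\R^d$ be a non-empty bounded open set with smooth boundary. The Sobolev space $H^s=H^s(\OC)$, $s\ge0$, consists of the restrictions to $\OC$ of elements of $H^s(\R^d)$, with the quotient norm. For compact $K\subset\OC$, let $H^s_K$ be the closed subspace of functions supported in $K$, and let $H^s_c$ be the union of these subspaces. Consider a uniformly elliptic operator
\[
Lu=-\sum_{i,j=1}^d\partial_j(a_{ij}\partial_iu),\qquad a_{ij}=a_{ji}\in C^\infty(\overline\OC),
\]
and let $L^{-1}f$ be the solution of $Lu=f$ in $\OC$ with $u=0$ on $\partial\OC$. We observe
\begin{equation}\label{bvpmodel}
M_\e=L^{-1}f+\e\W,
\end{equation}
which is \eqref{model} with $A=L^{-1}$ and $W_1=W_2=\Wt=L^2=L^2(\OC)$.

Throughout this section, $\Pi$ is a centred Gaussian Borel probability measure on $L^2$ whose RKHS is $H^r$, $r>d/2$, up to equivalence of norms. We first allow rougher test functions than Theorem \ref{thm:semi} does.

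\begin{theorem}\label{thm:rough}
Let $M_\e$ be generated by \eqref{bvpmodel} with $f=\fd\in H^\alpha_c$, and let $\psi\in H^\beta_c$, where
\begin{equation}\label{range}
\alpha\ge0,\qquad\beta>2,\qquad\alpha+\beta>r+2.
\end{equation}
Then \eqref{c1}--\eqref{c3} hold with $\widehat\Psi=\langle\fd,\psi\rangle_{L^2}+\e\W(L\psi)$ and $\sigma^2=\|L\psi\|^2_{L^2}$. So does Corollary \ref{cor:int}, if $\psi\ne0$.
\end{theorem}

The range \eqref{range} includes both cases treated in \cite{GK}, namely $\alpha\ge0$, $\beta=r+4$ (Proposition 8) and $\alpha\ge r-d/2$, $\beta>2+d/2$ (Theorem 11).

For the nonparametric result, fix a compact set $K\subset\OC$ and $\beta>2+d/2$. Each $f\in L^2$ determines the element $\langle f,\cdot\rangle_{L^2}$ of the dual space $(H^\beta_K)^*$. We show in Section \ref{sec:nonparproof} that
\begin{equation}\label{X}
X(\psi)=\W(L\psi),\qquad\psi\in H^\beta_K,
\end{equation}
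defines a random element of $(H^\beta_K)^*$. Its law $\mu$ is the centred Gaussian measure with covariance $\langle L\psi,L\psi'\rangle_{L^2}$. We compare laws on $(H^\beta_K)^*$ in the Wasserstein distance
\[
d_2(\nu,\nu')=\inf\Big\{\big(\E\|Y-Y'\|^2_{(H^\beta_K)^*}\big)^{1/2}:\ Y\sim\nu,\ Y'\sim\nu'\Big\}.
\]
This dominates the bounded Lipschitz metric used in \cite{GK}, because $|\E F(Y)-\E F(Y')|\le\E\|Y-Y'\|$ for every $1$-Lipschitz $F$.

\begin{theorem}\label{thm:nonpar}
Let $K\subset\OC$ be compact and $\beta>2+d/2$, and let $M_\e$ be generated by \eqref{bvpmodel} with $f=\fd\in L^2$.
\begin{enumerate}
\item The law $\LC(\e^{-1}(f-\bar f)\,|M_\e)$ on $(H^\beta_K)^*$ is $\Pd$-almost surely equal to a non-random law, and
\[
d_2\big(\LC(\e^{-1}(f-\bar f)\,|M_\e),\mu\big)\to0.
\]
\item Suppose that $\fd\in H^\alpha_c$ with $\alpha\ge0$ and $\alpha+\beta>r+2$; it suffices that $\alpha\ge r-d/2$. Then
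\[
\Ed\big\|\e^{-1}(\bar f-\fd)-X\big\|^2_{(H^\beta_K)^*}\to0.
\]
Consequently, the convergence in part 1 holds in $\Pd$-probability with $\fd+\e X$ in place of $\bar f$.
\end{enumerate}
\end{theorem}

Part 1 contains \cite[Theorem 13]{GK}, where $\beta>2+d$ and $\fd\in H^\alpha_c$ with $\alpha\ge r-d/2$. Part 2 is the efficiency of $\bar f$, which turns part 1 into a coverage statement.

\begin{corollary}\label{cor:ball}
In the setting of part 2 of Theorem \ref{thm:nonpar}, let $K$ have non-empty interior and let $\gamma\in(0,1)$. Let $\rho_\e$ be the smallest number with $\Pi(\|f-\bar f\|_{(H^\beta_K)^*}\le\rho_\e\,|M_\e)\ge1-\gamma$. Then $\rho_\e=O(\e)$ and
\[
\Pd\big(\|\fd-\bar f\|_{(H^\beta_K)^*}\le\rho_\e\big)\to1-\gamma.
\]
\end{corollary}

\begin{remark}[Optimality of the range]
If $K$ has non-empty interior and $\beta\le2+d/2$, the process \eqref{X} does not induce a tight law on $(H^\beta_K)^*$ \cite[Lemma 12]{GK}. Theorem \ref{thm:nonpar} thus covers every $\beta$ for which the limit exists.
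\end{remark}

\section{Proofs}\label{sec:proofs}

Norms and inner products without a subscript are those of $W_2$.

\subsection{Two lemmas.}
Let $T:V_\Pi\to W_2$ be the restriction of $A$, and let $T^*$ be its adjoint with respect to the inner product of $V_\Pi$. By (G1) in Appendix \ref{app:gauss}, $TT^*$ is the covariance operator of $Af$ under the prior. Define
\[
R_\e=\e^2(TT^*+\e^2I)^{-1},\qquad J_\e(h)=\langle R_\e h,h\rangle,\qquad\Delta_\e(h)=\e^{-1}M_\e(R_\e h).
\]
The operator $R_\e$ is bounded, self-adjoint and positive on $W_2$, and $\Delta_\e(h)$ is a function of the data.

\begin{lemma}\label{lem:tik}
For all $h,u\in W_2$ and $g\in V_\Pi$,
\begin{equation}\label{tik}
\|R_\e h\|^2\le J_\e(h)\le\|h-Ag\|^2+\e^2\|g\|^2_{V_\Pi},\qquad\langle u,R_\e h\rangle^2\le J_\e(u)J_\e(h).
\end{equation}
In particular $J_\e(h)\le\|h\|^2$, and $J_\e(h)\to0$ for every $h$ in the closure of $A(V_\Pi)$.
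\end{lemma}

\begin{proof}
Put $k=R_\e h$ and $g_0=\e^{-2}T^*k$. By the definition of $R_\e$,
\begin{equation}\label{split}
h=k+Ag_0 .
\end{equation}
Hence $J_\e(h)=\langle k,h\rangle=\|k\|^2+\e^2\|g_0\|^2_{V_\Pi}$, which gives the first inequality. Writing $g=g_0+v$ and using $\langle k,Av\rangle=\e^2\langle g_0,v\rangle_{V_\Pi}$, we get the second from
\[
\|h-Ag\|^2+\e^2\|g\|^2_{V_\Pi}=\|k-Av\|^2+\e^2\|g_0+v\|^2_{V_\Pi}=J_\e(h)+\|Av\|^2+\e^2\|v\|^2_{V_\Pi}.
\]
The third is the Cauchy--Schwarz inequality for the form $\langle\cdot,R_\e\,\cdot\rangle$. For the last two claims take $g=0$, and note that $\limsup_{\e\to0}J_\e(h)\le\|h-Ag\|^2$ for every $g\in V_\Pi$.
\end{proof}

The next lemma concerns the \emph{joint model}, in which $f\sim\Pi$ is independent of $\W$ and $M_\e=Af+\e\W$. We write $\E$ for expectation in this model.

\begin{lemma}\label{lem:post}
In the joint model, the centred Gaussian process $Z_\e(h)=\Delta_\e(h)-\W(h)$, $h\in W_2$, is independent of $M_\e$. For each $h$ we have $\E\Delta_\e(h)^2=J_\e(h)$ and $\E Z_\e(h)^2=\|h\|^2-J_\e(h)$, and almost surely
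\begin{equation}\label{post}
\langle A\bar f,h\rangle=M_\e(h)-\e\Delta_\e(h),\qquad\langle A(f-\bar f),h\rangle=\e Z_\e(h).
\end{equation}
\end{lemma}

\begin{proof}
The process $M_\e$ has covariance operator $TT^*+\e^2I$, so for every $\varphi\in W_2$,
\[
\E[\Delta_\e(h)M_\e(\varphi)]=\e\langle h,\varphi\rangle=\E[\W(h)M_\e(\varphi)].
\]
Thus $Z_\e$ and $M_\e$ are uncorrelated and, being jointly Gaussian, independent. The choice $\varphi=\e^{-1}R_\e h$ gives $\E\Delta_\e(h)^2=J_\e(h)$, and then $\|h\|^2=\E\W(h)^2=J_\e(h)+\E Z_\e(h)^2$. Finally,
\[
\langle Af,h\rangle=M_\e(h)-\e\W(h)=\big[M_\e(h)-\e\Delta_\e(h)\big]+\e Z_\e(h).
\]
Taking the conditional expectation given $M_\e$ yields \eqref{post}.
\end{proof}

By (G2), the resulting formulae for the posterior and its mean also hold $\Pd$-almost surely, for every $\fd\in\Wt$. Under $\Pd$ we have
\begin{equation}\label{bias}
\Delta_\e(h)=b_\e(h)+\W(R_\e h),\qquad\text{where}\quad b_\e(h)=\e^{-1}\langle A\fd,R_\e h\rangle,
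\end{equation}
so that by \eqref{tik}
\begin{equation}\label{mse}
\Ed\Delta_\e(h)^2\le b_\e(h)^2+J_\e(h).
\end{equation}

\subsection{Proof of Theorem \ref{thm:semi}.}\label{sec:semiproof}
Consider first any $\psi=A^*h$, and put $\widehat\Psi=M_\e(h)$ and $\sigma^2=\|h\|^2$. By \eqref{functional} and Lemma \ref{lem:post}, the posterior laws in \eqref{c1} and \eqref{c2} are, respectively,
\[
\NC\big(-\Delta_\e(h),\,\sigma^2-J_\e(h)\big)\qquad\text{and}\qquad\NC\big(0,\,\sigma^2-J_\e(h)\big),
\]
and the left hand side of \eqref{c3} equals $\Ed\Delta_\e(h)^2$. The case $h=0$ is trivial. Otherwise we use that $\NC(m,v)$ is continuous in total variation in $(m,v)\in\R\times(0,\infty)$, by Scheff\'e's lemma. In view of \eqref{mse}, all of \eqref{c1}--\eqref{c3} hold as soon as
\begin{equation}\label{criterion}
J_\e(h)\to0\qquad\text{and}\qquad b_\e(h)\to0.
\end{equation}

Now take $h=-A\pt$, for which $\widehat\Psi$ and $\sigma^2$ are those of the theorem. The choice $g=-\pt$ in \eqref{tik} gives $J_\e(h)\le\e^2\|\pt\|^2_{V_\Pi}$. By \eqref{split}, $R_\e h$ belongs to $A(V_\Pi)$, since $h$ does. In the definition of $b_\e(h)$ we may therefore replace $A\fd$ by its orthogonal projection $u$ onto the closure of $A(V_\Pi)$. Lemma \ref{lem:tik} then gives
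\[
b_\e(h)^2\le\e^{-2}J_\e(u)J_\e(h)\le\|\pt\|^2_{V_\Pi}J_\e(u)\to0.
\]
This proves \eqref{criterion} and the theorem.\qed

\subsection{Proof of Theorem \ref{thm:rough}.}
From now on $A=L^{-1}$. By (E1) in Appendix \ref{app:pde}, every $\psi\in H^2_c$ satisfies $\psi=AL\psi=A^*L\psi$. The first identity shows that $A(V_\Pi)$ contains $C_c^\infty(\OC)$, so by Lemma \ref{lem:tik}
\begin{equation}\label{dense}
J_\e(h)\to0\qquad\text{for all }h\in L^2.
\end{equation}
The second shows that the first paragraph of Section \ref{sec:semiproof} applies with $h=L\psi$. Criterion \eqref{criterion}, and hence \eqref{c1}--\eqref{c3}, now follow from the next lemma. (Coverage is treated in Section \ref{sec:corproof}.) The trial functions are the frequency cut-offs also used in \cite[Section 5.2]{GK}.

\begin{lemma}\label{lem:bias}
Assume \eqref{range}, and let $\fd\in H^\alpha_c$. For every compact $K\subset\OC$,
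\[
\sup\big\{|b_\e(L\psi)|:\ \psi\in H^\beta_K,\ \|\psi\|_{H^\beta}\le1\big\}\to0.
\]
\end{lemma}

\begin{proof}
Replacing $\alpha$ by $\min\{\alpha,r\}$ and $\beta$ by $\min\{\beta,r+4\}$ preserves \eqref{range}, so we may assume $\alpha\le r$ and $\beta\le r+4$. We may also assume that $K$ contains the support of $\fd$ and that $\e\le1$. Let $N=\e^{-1/(r+2)}$, and fix $\zeta\in C_c^\infty(\OC)$ equal to $1$ near $K$. For $w\in H^s_K$, extended by zero to $\R^d$, set
\[
w_N=\zeta\,\FC^{-1}\big(1_{\{|\xi|\le N\}}\FC w\big)\in C_c^\infty(\OC),
\]
where $\FC$ is the Fourier transform. Then $w-w_N=\zeta\,\FC^{-1}(1_{\{|\xi|>N\}}\FC w)$. By (E2) and the Fourier definition of the norms, for $p\le s\le q$,
\begin{equation}\label{cutoff}
\|w-w_N\|_{H^p(\R^d)}\lesssim N^{p-s}\|w\|_{H^s},\qquad\|w_N\|_{H^q(\R^d)}\lesssim N^{q-s}\|w\|_{H^s}.
\end{equation}

Let $\psi$ be as in the statement and $h=L\psi\in H^{\beta-2}_K$, so that $\|h\|_{H^{\beta-2}}\lesssim1$. Insert $g=Lh_N$ in \eqref{tik}. Since $Ag=h_N$ and $\e N^{r+2}=1$,
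\[
J_\e(L\psi)^{1/2}\lesssim\|h-h_N\|_{L^2}+\e\|h_N\|_{H^{r+2}}\lesssim N^{2-\beta}.
\]

For the true parameter we use $\|L^{-1}v\|_{L^2}\lesssim\|v\|_{H^{-2}(\R^d)}$, valid for $v\in L^2$ extended by zero. Indeed, for $\varphi\in L^2$, pairing $v$ with an arbitrary $H^2(\R^d)$-extension of $L^{-1}\varphi$ and using (E1) gives
\[
|\langle L^{-1}v,\varphi\rangle_{L^2}|=|\langle v,L^{-1}\varphi\rangle_{L^2}|\le\|v\|_{H^{-2}(\R^d)}\|L^{-1}\varphi\|_{H^2}\lesssim\|v\|_{H^{-2}(\R^d)}\|\varphi\|_{L^2}.
\]
Inserting $g=\fd_N$ in \eqref{tik} therefore yields
\[
J_\e(A\fd)^{1/2}\lesssim\|\fd-\fd_N\|_{H^{-2}(\R^d)}+\e\|\fd_N\|_{H^r}\lesssim N^{-2-\alpha}.
\]
By the last inequality in \eqref{tik}, $|b_\e(L\psi)|\lesssim\e^{-1}N^{-\alpha-\beta}=N^{r+2-\alpha-\beta}\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nonpar}.}\label{sec:nonparproof}
Let $(e_j)$ be an orthonormal basis of $H^\beta_K$. By Parseval's identity, $\|x\|^2_{(H^\beta_K)^*}=\sum_jx(e_j)^2$ for every $x\in(H^\beta_K)^*$.

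\paragraph{Step I: The limit.}
We use the classical argument for Hilbert--Schmidt Sobolev embeddings (Maurin's theorem; see \cite[Chapter 6]{AF}). Since $\beta-2>d/2$, (E2) shows that the functionals $\psi\mapsto(L\psi)(y)$ on $H^\beta_K$ have norms bounded uniformly in $y\in\OC$. So $\sum_j(Le_j)(y)^2\lesssim1$, and integration over $\OC$ gives $\sum_j\|Le_j\|^2_{L^2}<\infty$. Consequently
\[
X=\sum_j\W(Le_j)\,\langle e_j,\cdot\rangle_{H^\beta}
\]
is a centred Gaussian random element of $(H^\beta_K)^*$, and it satisfies \eqref{X} almost surely for each $\psi$. Moreover, $J_\e(Le_j)\le\|Le_j\|^2_{L^2}$, so \eqref{dense} and dominated convergence give
\begin{equation}\label{trace}
\sum_jJ_\e(Le_j)\to0.
\end{equation}

\paragraph{Step II: The centred posterior.}
In the joint model let $Y_\e=\e^{-1}(f-\bar f)$, viewed in $(H^\beta_K)^*$. By \eqref{post}, its coordinates are
\[
Y_\e(e_j)=Z_\e(Le_j)=\Delta_\e(Le_j)-X(e_j).
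\]
Hence $Y_\e$ is independent of $M_\e$, and $\LC(Y_\e|M_\e)$ equals the non-random law $\LC(Y_\e)$. By (G2), this also holds $\Pd$-almost surely. Since $-X$ has law $\mu$, Lemma \ref{lem:post} and \eqref{trace} give
\[
d_2(\LC(Y_\e),\mu)^2\le\E\|Y_\e+X\|^2_{(H^\beta_K)^*}=\sum_j\E\Delta_\e(Le_j)^2=\sum_jJ_\e(Le_j)\to0.
\]
This proves part 1.

\paragraph{Step III: The posterior mean.}
Under $\Pd$ we have $M_\e(Le_j)=\langle\fd,e_j\rangle_{L^2}+\e X(e_j)$. By the first identity in \eqref{post}, the coordinates of $\e^{-1}(\bar f-\fd)-X$ are therefore $-\Delta_\e(Le_j)$. Summing \eqref{mse} over $j$,
\[
\Ed\big\|\e^{-1}(\bar f-\fd)-X\big\|^2_{(H^\beta_K)^*}\le\sum_jb_\e(Le_j)^2+\sum_jJ_\e(Le_j).
\]
The first sum is the squared norm of the linear functional $\psi\mapsto b_\e(L\psi)$ on $H^\beta_K$, so it tends to zero by Lemma \ref{lem:bias}. The second tends to zero by \eqref{trace}. Finally, translating a law by $x$ moves it by at most $\|x\|$ in $d_2$, which gives the last assertion of part 2.\qed

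\subsection{Proofs of Corollaries \ref{cor:int} and \ref{cor:ball}.}\label{sec:corproof}
Write $|x|_*=|\langle x,\psi\rangle_{W_1}|$ for intervals (in the setting of Theorem \ref{thm:semi} or \ref{thm:rough}) and $|x|_*=\|x\|_{(H^\beta_K)^*}$ for balls. Let $F$ be the distribution function of $|Z|$ or of $|X|_*$, respectively. In both cases $F$ is continuous. For balls, this is because $X\ne0$, so that by (G3) $|X|_*^2$ is the sum of two independent variables, one of which has a density.

Let $F_\e$ be the posterior distribution function of $\e^{-1}|f-\bar f|_*$, which is non-random by Lemma \ref{lem:post}. Let $G_\e$ be the distribution function of $\e^{-1}|\bar f-\fd|_*$ under $\Pd$. By the theorems, $F_\e$ and $G_\e$ converge to $F$ pointwise, and hence uniformly, since $F$ is continuous. The number $t_\e=\rho_\e/\e$ satisfies $F_\e(t_\e-)\le1-\gamma\le F_\e(t_\e)$, so $F(t_\e)\to1-\gamma$. It follows that $t_\e=O(1)$ and that the coverage $G_\e(t_\e)$ tends to $1-\gamma$. For intervals, $F$ is strictly increasing on $[0,\infty)$, and so $t_\e\to F^{-1}(1-\gamma)$.\qed

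\appendix

\section{Facts on Gaussian measures}\label{app:gauss}

The following can be found in \cite[Chapters 2 and 3]{Bogachev}.

\begin{itemize}
\item[(G1)] The RKHS $V_\Pi$ embeds continuously in $\Wt$. If $f\sim\Pi$, then $\E\|f\|^2_{\Wt}<\infty$, and for each continuous linear functional $\ell$ on $\Wt$ the variance of $\ell(f)$ is the squared norm of the restriction of $\ell$ to $V_\Pi$. Taking $\ell=\langle A\,\cdot,h\rangle$ gives $\E\langle Af,h\rangle^2=\|T^*h\|^2_{V_\Pi}=\langle TT^*h,h\rangle$.

\item[(G2)] By the Cameron--Martin theorem, $P^M_f$ has the strictly positive density
\[
\exp\big(\e^{-2}M_\e(Af)-\tfrac12\e^{-2}\|Af\|^2\big)
\]
with respect to $P^M_0$. The posterior given by Bayes' formula with this likelihood is a version of the conditional law of $f$ given $M_\e$ in the joint model. As the laws $P^M_f$ are mutually equivalent, the marginal law $\int P^M_f\,d\Pi(f)$ of the data has the same null sets as $\Pd$. Any identity between functions of the data that holds almost surely in the joint model thus holds $\Pd$-almost surely.

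\item[(G3)] The squared norm of a centred Gaussian element of a separable Hilbert space is distributed as $\sum_j\lambda_j\xi_j^2$, where the $\lambda_j\ge0$ are the eigenvalues of its covariance operator and the $\xi_j$ are independent standard normal variables.
\end{itemize}

\section{Facts on elliptic equations and Sobolev spaces}\label{app:pde}

See \cite[Sections 6.2 and 6.3]{Evans} for (E1) and \cite[Chapter 3]{McLean} for (E2).

\begin{itemize}
\item[(E1)] For each $f\in L^2$ the Dirichlet problem has a unique weak solution $L^{-1}f\in H^1_0$, and $\|L^{-1}f\|_{H^2}\lesssim\|f\|_{L^2}$. The symmetry of $(a_{ij})$ makes $L^{-1}$ self-adjoint on $L^2$, and uniqueness gives $L^{-1}L\psi=\psi$ for $\psi\in H^2_c$.

\item[(E2)] The operator $L:H^{s+2}\to H^s$ is bounded for $s\ge0$ and does not enlarge supports. For $s>d/2$, $H^s$ embeds continuously in the bounded continuous functions on $\OC$. Multiplication by $\zeta\in C_c^\infty(\R^d)$ is bounded on $H^s(\R^d)$ for all $s\in\R$. In particular, extension by zero is bounded from $H^s_K$ to $H^s(\R^d)$ for $s\ge0$: if $\zeta\in C_c^\infty(\OC)$ equals $1$ near $K$, the zero extension of $w$ is $\zeta U$ for any extension $U$ of $w$.
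\end{itemize}

\end{document}
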